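\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathfrak A}
\newcommand{\ic}[1]{\overline{#1}}

\title{A short proof of the Brian\c{c}on--Skoda theorem for F-rational rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Accounts of the Brian\c{c}on--Skoda theorem and its many descendants can be
found in \cite[Chapter 13]{HS} and \cite{MMRS}, so we recall only enough to
place the proof given here. Rings are commutative and Noetherian, and $R^o$
denotes the complement of the union of the minimal primes of $R$.

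\begin{definition}\label{def:ic}
The \emph{integral closure} $\ic I$ of an ideal $I\subseteq R$ consists of the
roots in $R$ of the polynomials $T^n+r_1T^{n-1}+\dots+r_n$ with $r_j\in I^j$.
Equivalently, $u\in\ic I$ when some $c\in R^o$ satisfies $cu^n\in I^n$ for all
large $n$.
\end{definition}

We use freely that $\ic I\cdot\ic J\subseteq\ic{IJ}$, and that
$I\subseteq\ic J$ implies $\ic{I^n}\subseteq\ic{J^n}$. The following theorem
is due to Brian\c{c}on and Skoda in the analytic case and to Lipman and
Sathaye in general.

\begin{theorem}[\cite{BS,LS}]\label{thm:regular}
If an ideal $I$ of a regular local ring has $\ell\ge1$ generators, then
$\ic{I^{\ell+w}}\subseteq I^{w+1}$ for every $w\ge0$.
\end{theorem}

For pseudo-rational rings, Lipman and Teissier \cite{LT} obtained this
containment for ideals generated by regular sequences, and for arbitrary
ideals with $\dim R$ in place of $\ell$. Aberbach and Huneke reached the
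exponent $\ell$ for F-rational rings. Our purpose is to give a simpler proof
of their result.

\begin{theorem}[{\cite[Theorem 3.6]{AH}}]\label{thm:AH}
Theorem \ref{thm:regular} holds for F-rational local rings of characteristic
$p>0$.
\end{theorem}

We count the Cohen--Macaulay property as part of F-rationality. It is
automatic for excellent rings, and more generally for homomorphic images of
Cohen--Macaulay rings. It is not written into the definition in \cite{AH},
but the proof there takes a condition of this kind for granted, for instance
when it applies a theorem about catenary rings. In \cite{MMRS} the result is
quoted and reproved for excellent rings, and the refinement in \cite{AHo} is
stated for Cohen--Macaulay rings. We adopt this last, wider, setting, and
claim nothing outside it. We do not assume excellence, F-finiteness, or an
infinite residue field.

We know of two earlier proofs. Aberbach and Huneke start from a special
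generating set of a minimal reduction of $I$. They turn the generators into
parameters one at a time, by adding elements of carefully chosen colon ideals,
and they control the resulting error terms by a double induction. Their
construction is used again in \cite{AHo,WZ}. Ma, McDonald, R.G.\ and Schwede
\cite{MMRS} compare two Buchsbaum--Eisenbud complexes on a blowup $Y$. This
short argument gives a containment in the derived category, and it leads to a
more general theorem than ours, covering all pseudo-rational rings. To get
from there to Theorem \ref{thm:AH} one needs two further results: Smith's
theorem that excellent F-rational rings are pseudo-rational \cite{Sm}, and the
splitting of $R\to\mathbf R\Gamma(Y,\mathcal O_Y)$ for pseudo-rational $R$,
which comes from a duality argument of Kov\'acs \cite{Ko}. The proof below
needs neither the inductive construction nor blowups, complexes or duality.

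The idea is as follows. Let $d=\dim R$. A minimal reduction of $I+\m^N$ is
generated by parameters, for which the theorem is easy. But there are $d$ of
them, so the exponent comes out as $d$ instead of $\ell$. We take a reduction
of $I+(\m^N)^{[q]}$ instead, where $q$ is a power of $p$. Gaussian elimination
removes the $\ell$ generators of $I$ from $d-\ell$ of the parameters, and
these parameters can then be taken to be $q$th powers. Once they are replaced
by their $q$th roots, each contributes only $1/q$ to the exponent. The total
is $\ell+(d-\ell)/q$, and for large $q$ an F-rational ring absorbs the excess.

The plan of trapping $\ic{I^{\ell+w}}$ in a power of a parameter ideal inside
$I+\m^N$, and then applying Krull's intersection theorem, is taken from
\cite{AH}. The lemmas in Section 2 are known, and we include their short
proofs. What is new, as far as we know, is the choice of parameters in
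Proposition \ref{prop:construction} and its use in Theorem \ref{thm:trap}.

\section{Tight Closure}

In this section rings have characteristic $p>0$, and $q=p^e$. The ideal
generated by the $q$th powers of the elements of $I$ is written $I^{[q]}$.

\begin{definition}[\cite{HH1}]
The \emph{tight closure} $I^*$ of $I$ is the set of $u\in R$ for which some
$c\in R^o$ satisfies $cu^q\in I^{[q]}$ for all large $q$.
\end{definition}

\begin{definition}[cf.\ \cite{FW}]
A local ring is \emph{F-rational} if it is Cohen--Macaulay and $J^*=J$ for
every ideal $J$ generated by part or all of a system of parameters.
\end{definition}

We need two basic facts from \cite[Theorem 4.2]{HH2}. An F-rational local ring
is a normal domain. A Cohen--Macaulay local ring is F-rational as soon as one
full system of parameters generates a tightly closed ideal. The same theorem
shows that the Cohen--Macaulay condition in the definition is redundant for
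homomorphic images of Cohen--Macaulay rings, a class that contains all
excellent local rings \cite[Corollary 1.2]{Ka}.

The first lemma is a form of the Brian\c{c}on--Skoda theorem for parameters,
proved by the pigeonhole argument of Hochster and Huneke
\cite[Theorem 5.4]{HH1}.

\begin{lemma}\label{lem:pigeon}
Let $R$ be an F-rational local ring with system of parameters
$y_1,\dots,y_d$, where $d\ge1$. If $n_1,\dots,n_d$ are positive integers with
sum at most $n$, then
\[
\ic{(y_1,\dots,y_d)^n}\subseteq(y_1^{n_1},\dots,y_d^{n_d}).
\]
\end{lemma}

\begin{proof}
For $v$ in the left side there is $c\in R^o$ with
$cv^q\in(y_1,\dots,y_d)^{nq}$ for all large $q$. A monomial of degree $nq$ in
the $y_i$ is divisible by some $y_i^{n_iq}$. So $v$ is in the tight closure of
the right side, which is tightly closed.
\end{proof}

Powers will be handled by a device used in \cite{LT}. For a sequence
$x_1,\dots,x_d$ generating an ideal $\A$, and for $a\in\mathbb Z_{\ge0}^d$,
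write
\[
|a|=a_1+\dots+a_d,\qquad x^a=x_1^{a_1}\cdots x_d^{a_d},\qquad
\A_a=(x_1^{a_1+1},\dots,x_d^{a_d+1}).
\]

\begin{lemma}\label{lem:powers}
If $x_1,\dots,x_d$ is a regular sequence in a local ring, then
$\bigcap_{|a|\le w}\A_a\subseteq\A^{w+1}$.
\end{lemma}

\begin{proof}
Let $u$ lie in the intersection, and suppose $u\in\A^k$ with $0\le k\le w$.
Write $u=\sum_{|a|=k}r_ax^a$. Every monomial of degree $k$ other than $x^a$
belongs to $\A_a$, and so does $u$. Hence $r_a\in\A_a:x^a=\A$, the equality
holding because the sequence is regular. Thus $u\in\A^{k+1}$, and the lemma
follows by induction on $k$.
\end{proof}

The next lemma says that a single $q$ tests membership in all parameter ideals
at once. It is essentially the condition that V\'elez \cite{V} calls strong
F-rationality.

\begin{lemma}\label{lem:uniform}
Let $(R,\m)$ be an F-rational local ring and let $0\ne c\in R$. There is a
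power $q$ of $p$ such that, for every $u\in R$ and every ideal $J$ generated
by a system of parameters,
\[
cu^q\in J^{[q]}\quad\Longrightarrow\quad u\in J.
\]
\end{lemma}

\begin{proof}
Let $d=\dim R$ and $H=H^d_\m(R)$. We recall the usual description of $H$ for a
Cohen--Macaulay ring (see \cite[Sections 3.5 and 10.3]{BH}). The module $H$ is
Artinian. Its elements are the classes $[u;x]$, where $u\in R$ and $x$ is a
system of parameters, and $[u;x]=0$ if and only if $u\in(x)$. Frobenius acts
on $H$ by $F[u;x]=[u^p;x_1^p,\dots,x_d^p]$. This action is injective, since
$u^p\in(x)^{[p]}$ implies $u\in(x)^*=(x)$.

We must show that one of the submodules $K_e=\{\eta\in H: cF^e(\eta)=0\}$ is
zero. If $\eta\in K_{e+1}$, then $F(cF^e(\eta))=c^pF^{e+1}(\eta)=0$, so
$\eta\in K_e$. The $K_e$ therefore form a descending chain, which stabilizes.
If $[u;x]$ lies in every $K_e$, then $u\in(x)^*=(x)$. So the stable value is
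zero.
\end{proof}

The last lemma lets us enlarge the residue field.

\begin{lemma}\label{lem:field}
If $(R,\m)$ is F-rational, then so is $S=R[X]_{\m R[X]}$.
\end{lemma}

\begin{proof}
The ring $S$ is Cohen--Macaulay, and a system of parameters of $R$ is one of
$S$. Let $J\subseteq R$ be the ideal it generates. It suffices to show that
$(JS)^*=JS$. Let $g\in(JS)^*$. After clearing denominators we have
$g=\sum g_jX^j\in R[X]$, and there is a nonzero $h=\sum h_iX^i\in R[X]$ such
that
\[
hg^q\in J^{[q]}S\cap R[X]=J^{[q]}R[X]\qquad\text{for all large }q.
\]
The equality holds because $J^{[q]}R[X]$ is primary to $\m R[X]$. When
$q>\deg h$, each product $h_ig_j^q$ is a coefficient of $hg^q$. Taking
$h_i\ne0$, we see that every $g_j$ lies in $J^*=J$.
\end{proof}

\section{F-rational Rings and Systems of Parameters}

We now construct the parameters. The only ingredient is the existence of
general reductions, which is Noether normalization for the ring
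$\bigoplus_n\mathfrak a^n/\m\mathfrak a^n$, of dimension at most $\dim R$.

\begin{lemma}[{\cite{NR}; see \cite[Theorem 8.6.6]{HS}}]\label{lem:NR}
Let $(R,\m)$ be a local ring of dimension $d$ with infinite residue field $k$,
and let $\mathfrak a=(h_1,\dots,h_n)\subseteq\m$. There is a nonzero
polynomial $P$ over $k$, in the entries of a $d\times n$ matrix, with the
following property. If $(r_{ij})$ is a matrix over $R$ and $P$ does not vanish
at its image modulo $\m$, then $\mathfrak a$ is contained in the integral
closure of the ideal generated by the $d$ elements $\sum_jr_{ij}h_j$.
\end{lemma}

\begin{proposition}\label{prop:construction}
Let $(R,\m)$ be a local ring of characteristic $p$ and dimension $d$ with
infinite residue field, and let $I=(f_1,\dots,f_\ell)\subseteq\m$ with
$\ell\le d$. For every $N\ge1$ and every power $q$ of $p$ there is a system of
parameters $x_1,\dots,x_d$ in $I+\m^N$ such that
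\[
I\subseteq\ic{(x_1,\dots,x_\ell,\;x_{\ell+1}^q,\dots,x_d^q)}.
\]
\end{proposition}

\begin{proof}
Write $\m^N=(g_1,\dots,g_s)$, and let $P$ be the polynomial that Lemma
\ref{lem:NR} gives for the $\m$-primary ideal
$\mathfrak a=(f_1,\dots,f_\ell,g_1^q,\dots,g_s^q)$. Substituting $q$th powers
for the variables of $P$ leaves it nonzero. Since the residue field is
infinite, we can choose a $d\times(\ell+s)$ matrix $M=(r_{ij})$ over $R$ such
that $P(r_{ij}^q)\ne0$ modulo $\m$ and the upper left $\ell\times\ell$ block
of $M$ is invertible. Put
\[
y_i=\sum_{j=1}^{\ell}r_{ij}^q\,f_j+\sum_{j=1}^{s}r_{i,\ell+j}^q\,g_j^q
\qquad(1\le i\le d).
\]
Then $\mathfrak a\subseteq\ic{(y_1,\dots,y_d)}$. In particular the $y_i$ form
a system of parameters.

Adding $r$ times row $i$ of $M$ to row $i'$ adds $r^qy_i$ to $y_{i'}$, so it
does not change the ideal $(y_1,\dots,y_d)$. By such operations we may arrange
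that $r_{ij}=0$ whenever $j\le\ell<i$. For $i>\ell$ we then have
\[
y_i=x_i^q,\qquad\text{where}\quad x_i=\sum_{j=1}^sr_{i,\ell+j}\,g_j\in\m^N.
\]
For $i\le\ell$ take $x_i=y_i$, which lies in $\mathfrak a\subseteq I+\m^N$.
\end{proof}

\begin{theorem}\label{thm:trap}
Let $(R,\m)$ be an F-rational local ring of dimension $d$ with infinite
residue field, and let $I$ be a nonzero proper ideal with $\ell\le d$
generators. For every $N\ge1$ there is an ideal $\A\subseteq I+\m^N$,
generated by a system of parameters, such that
\[
\ic{I^{\ell+w}}\subseteq\A^{w+1}\qquad\text{for all }w\ge0.
\]
\end{theorem}

\begin{proof}
Choose a nonzero $c\in I^{d-\ell}$. Next choose $q$ for this $c$ by Lemma
\ref{lem:uniform}, and then choose $x_1,\dots,x_d$ for this $q$ by Proposition
\ref{prop:construction}. Set $\A=(x_1,\dots,x_d)$ and
\[
(y_1,\dots,y_d)=(x_1,\dots,x_\ell,x_{\ell+1}^q,\dots,x_d^q).
\]
For $u\in\ic{I^{\ell+w}}$ we have
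\[
cu^q\in\ic{I^n}\subseteq\ic{(y_1,\dots,y_d)^n},
\qquad\text{where }n=(\ell+w)q+(d-\ell).
\]
Let $a\in\mathbb Z_{\ge0}^d$ with $|a|\le w$. Then
$\A_a^{[q]}=(y_1^{n_1},\dots,y_d^{n_d})$, where $n_i=(a_i+1)q$ for $i\le\ell$
and $n_i=a_i+1$ for $i>\ell$. These exponents satisfy
\[
n_1+\dots+n_d\le\ell q+(d-\ell)+|a|q\le n.
\]
Lemma \ref{lem:pigeon} gives $cu^q\in\A_a^{[q]}$, and so $u\in\A_a$ by the
choice of $q$. As this holds whenever $|a|\le w$, Lemma \ref{lem:powers} gives
$u\in\A^{w+1}$.
\end{proof}

\begin{remark}
The parameters depend on $q$, so $q$ has to be fixed before they are known.
This is why Lemma \ref{lem:uniform} is used in place of the definition of
tight closure.
\end{remark}

We can now prove Theorem \ref{thm:AH}.

\begin{theorem}\label{thm:main}
In an F-rational local ring $(R,\m)$ of characteristic $p>0$, every ideal $I$
with $\ell\ge1$ generators satisfies $\ic{I^{\ell+w}}\subseteq I^{w+1}$ for
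every $w\ge0$.
\end{theorem}

\begin{proof}
The containment descends along the faithfully flat map
$R\to R[X]_{\m R[X]}$, so by Lemma \ref{lem:field} we may suppose that the
residue field is infinite. Since $R$ is a domain, the cases $I=0$ and $I=R$
are trivial, and we exclude them. Let $d=\dim R$. If $\ell\le d$, Theorem
\ref{thm:trap} and Krull's intersection theorem give
\[
\ic{I^{\ell+w}}\subseteq\bigcap_{N\ge1}(I+\m^N)^{w+1}
\subseteq\bigcap_{N\ge1}(I^{w+1}+\m^N)=I^{w+1}.
\]
If $\ell>d$, Lemma \ref{lem:NR} provides an ideal $J$ with $d$ generators such
that $J\subseteq I\subseteq\ic J$. By the case just proved,
$\ic{I^{\ell+w}}\subseteq\ic{J^{d+w}}\subseteq J^{w+1}\subseteq I^{w+1}$.
\end{proof}

The statement in characteristic $0$ follows by reduction modulo $p$, just as
in \cite[Theorem 3.7]{AH}.

\begin{theorem}
Let $R$ be a finitely generated algebra over a field $k$ of characteristic
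$0$, with rational singularities. Every ideal $I$ with $\ell\ge1$ generators
satisfies $\ic{I^{\ell+w}}\subseteq I^{w+1}$ for every $w\ge0$.
\end{theorem}

\begin{proof}
Suppose $u\in\ic{I^{\ell+w}}\setminus I^{w+1}$. Choose a finitely generated
$\mathbb Z$-algebra $A\subseteq k$ and a finitely generated $A$-subalgebra
$R_A\subseteq R$ with $k\otimes_AR_A=R$. We take them large enough that $R_A$
contains $u$ and the $\ell$ generators of $I$, and that $u$ is integral over
$I_A^{\ell+w}$, where $I_A$ is the ideal these generators span in $R_A$. After
inverting an element of $A$, generic freeness lets us assume that the nonzero
module $(I_A^{w+1},u)/I_A^{w+1}$ and the module $R_A/(I_A^{w+1},u)$ are free
over $A$. Then in every closed fiber of $A\to R_A$, the image of $u$ is
integral over the image of $I_A^{\ell+w}$ but is not in the image of
$I_A^{w+1}$. By the theorem of Hara \cite{Ha} and of Mehta and Srinivas
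\cite{MS}, a dense set of closed fibers have F-rational local rings.
Localizing such a fiber at a suitable maximal ideal contradicts Theorem
\ref{thm:main}.
\end{proof}

\begin{thebibliography}{MMRS}

\bibitem[AHo]{AHo} I. M. Aberbach and A. Hosry, \emph{A less restrictive
Brian\c{c}on--Skoda theorem with coefficients}, arXiv:1010.1062.

\bibitem[AH]{AH} I. M. Aberbach and C. Huneke, \emph{F-rational rings and the
integral closures of ideals}, Michigan Math. J. \textbf{49} (2001), 3--11;
arXiv:math/0211329.

\bibitem[BS]{BS} J. Brian\c{c}on and H. Skoda, \emph{Sur la cl\^oture
int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de
$\mathbb C^n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 949--951.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem[FW]{FW} R. Fedder and K. Watanabe, \emph{A characterization of
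F-regularity in terms of F-purity}, Commutative Algebra, MSRI Publ.
\textbf{15}, Springer, 1989, 227--245.

\bibitem[Ha]{Ha} N. Hara, \emph{A characterization of rational singularities
in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120}
(1998), 981--996.

\bibitem[HH1]{HH1} M. Hochster and C. Huneke, \emph{Tight closure, invariant
theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3}
(1990), 31--116.

\bibitem[HH2]{HH2} M. Hochster and C. Huneke, \emph{F-regularity, test
elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346}
(1994), 1--62.

\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals,
rings, and modules}, London Math. Soc. Lecture Note Ser. \textbf{336},
Cambridge University Press, 2006.

\bibitem[Ka]{Ka} T. Kawasaki, \emph{On arithmetic Macaulayfication of
Noetherian rings}, Trans. Amer. Math. Soc. \textbf{354} (2002), 123--149.

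\bibitem[Ko]{Ko} S. J. Kov\'acs, \emph{A characterization of rational
singularities}, Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem[LS]{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem
of Brian\c{c}on--Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

\bibitem[LT]{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings
and a theorem of Brian\c{c}on--Skoda about integral closures of ideals},
Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[MMRS]{MMRS} L. Ma, P. M. McDonald, R. R.G. and K. Schwede, \emph{The
Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and
uniformity in excellent rings}, arXiv:2510.11540.

\bibitem[MS]{MS} V. B. Mehta and V. Srinivas, \emph{A characterization of
rational singularities}, Asian J. Math. \textbf{1} (1997), 249--271.

\bibitem[NR]{NR} D. G. Northcott and D. Rees, \emph{Reductions of ideals in
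local rings}, Proc. Cambridge Philos. Soc. \textbf{50} (1954), 145--158.

\bibitem[Sm]{Sm} K. E. Smith, \emph{F-rational rings have rational
singularities}, Amer. J. Math. \textbf{119} (1997), 159--180.

\bibitem[V]{V} J. D. V\'elez, \emph{Openness of the F-rational locus and
smooth base change}, J. Algebra \textbf{172} (1995), 425--453.

\bibitem[WZ]{WZ} A. Wheeler and W. Zhang, \emph{Remarks on effective uniform
Brian\c{c}on--Skoda}, arXiv:2510.04004.

\end{thebibliography}
\end{document}
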